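# Near-optimal listing of the k lightest cuts in undirected graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of listing the $k$ lightest cuts of a weighted undirected graph in nondecreasing order of weight. For a graph with $n$ vertices and $m$ edges, previous algorithms for general $k$ perform at least one flow computation on the graph per cut. Even with the recent almost-linear algorithm for directed minimum cut, they need $km^{1+o(1)}$ time. We give a Monte Carlo algorithm that takes $(m+kn)\log^{O(1)}(nkW)$ time for integer weights bounded by $W$. Up to the logarithmic factors, this is the time needed to read the graph and write down $k$ vertex partitions. The same bound holds for listing all cuts below a given weight. The main tool is a data structure that solves constrained minimum cut problems exactly, in time nearly linear in the number of vertices.

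## 1 Introduction

Ranking the cuts of a network by weight has been studied since the early 1980s. Light cuts are used in network reliability, in connectivity augmentation and in algorithms for multiway partitioning. The lightest cut of an undirected graph can be found in near-linear time (Karger, 2000). Yet, with the known ranking methods, each further cut costs at least as much as the first, although it is described by only $n$ bits.

### 1.1 Previous work

Earlier algorithms fall into two classes.

1. *Partition algorithms.* These follow Lawler (1972): they divide the solution space into parts and optimize over each part by flows. Hamacher et al. (1984) applied this method to cuts. Vazirani and Yannakakis (1992) obtained a delay of $\tilde O(n^2m)$ per cut, and Yeh et al. (2010) reduced it to $O(nm\log(n^2/m))$. Finding the second best cut of a part reduces to maximum flow and directed minimum cut (compare Baswana et al., 2025). The directed minimum cut algorithm of Fleischmann et al. (2026) therefore gives total time $km^{1+o(1)}$ for polynomially bounded weights. We take this bound as the state of the art. These algorithms also handle $st$-cuts and directed graphs.

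2. *Algorithms for near-minimum cuts.* These list the cuts within a factor $\rho$ of the minimum, by random contraction (Karger and Stein, 1996), splitting off (Nagamochi et al., 1997), tree packing (Karger, 2000) or terminal cuts (Beideman et al., 2023). Their running times are $n^{\Theta(\rho)}$, reflecting the worst-case number of such cuts rather than the actual number. More is known at the bottom of the range. For example, a representation of all minimum cuts can be built in near-linear time (Karger and Panigrahi, 2009). The recent preprint arXiv:2612.41440, whose text we have not seen, also concerns near-minimum cuts.

### 1.2 Results

We list the $k$ lightest cuts in $(m+kn)\log^{O(1)}(nkW)$ time (Theorem 3). Cuts are output as incidence vectors, so this is near-linear in the size of the input plus the output. For instance, in a dense graph with polynomially bounded weights, the cost of the $n$ lightest cuts drops from $n^{3+o(1)}$ to $n^2\log^{O(1)}n$.

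We derive an output-sensitive algorithm for listing all cuts below a threshold, with no dependence on $\rho$ (Corollary 4). We also treat $st$-cuts whose weight is not far above the global minimum (Corollary 9).

Several ingredients come from earlier work:

- sampled skeletons (Karger, 1999) and sparse forest decompositions (Nagamochi and Ibaraki, 1992);
- evaluating cuts by range sums along a tree order (Mukhopadhyay and Nanongkai, 2020; Gawrychowski et al., 2021);
- localizing a cut by arborescences and centroids (Cen et al., 2021);
- describing minimum $st$-cuts as the closed sets of a residual graph (Picard and Queyranne, 1980).

We impose only a random sample of the residual arcs, in the spirit of random contraction. Karger and Levine (2015) sampled residual arcs for another purpose, to find augmenting paths. Our contribution is to use such samples to confine an exact optimum to a lattice of light sets, and then to minimize over this lattice without reading most of the edges.

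## 2 Preliminaries

Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices, $m$ edges and weights in $\{1,\dots,W\}$. We assume that $G$ is connected. Otherwise, multiply all weights by $n$ and superimpose a spanning path of unit weights; this preserves all strict inequalities between cut weights.

For disjoint $A,B\subseteq V$, let $w(A,B)$ be the total weight of the edges between them. Let $c(X)=w(X,V\setminus X)$. A *cut* is an unordered partition $\{X,V\setminus X\}$ into nonempty sets, and its weight is $c(X)$. For all $X,Y\subseteq V$,
$$c(X)+c(Y)-c(X\cap Y)-c(X\cup Y)=2\,w(X\setminus Y,\,Y\setminus X)\ge0. \tag{1}$$
A set $X$ *splits* a set $I$ if both $I\cap X$ and $I\setminus X$ are nonempty. A *cell* is a family $[A,B]=\{X:A\subseteq X\subseteq B\}$.

**Problem 1 (Listing the $k$ lightest cuts).** Given $G$ and $1\le k<2^{n-1}$, output $k$ distinct cuts in nondecreasing order of weight, so that no omitted cut is lighter than the last one.

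**Problem 2 (Listing bounded weight cuts).** Given $G$ and $\tau$, output all cuts of weight at most $\tau$.

Throughout,
$$L=\lceil\log_2(4nkW)\rceil,\qquad \Lambda=10L^2,$$
and $\tilde O$ hides factors $L^{O(1)}$. Every cut has weight less than $2^{2L-1}$. All numbers that we use have $L^{O(1)}$ bits.

We need three known results.

- **Cut counting** (Karger and Stein, 1996). If a weighted graph has minimum cut $\lambda>0$ and $\rho\ge1$ is an integer, then at most $n^{2\rho}$ cuts have weight at most $\rho\lambda$.
- **Chernoff bound.** If $S$ is a sum of independent variables in $[0,1]$, $\mathbb E S\le M$ and $0<t\le M$, then $\Pr[|S-\mathbb ES|>t]\le2e^{-t^2/(3M)}$.
- **Branching theorem** (Edmonds, 1973). If at least $\mu$ arcs of a rooted digraph enter every nonempty set avoiding the root, then the digraph has $\mu$ arc-disjoint spanning arborescences.

The following lemma replaces the ratio $\rho$ in cut counting by $\log k$.

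**Lemma 1.** *Let $f$ be the cut function of a graph on $V$ with nonnegative weights, and let $\gamma>0$. Suppose that fewer than $k$ cuts have weight less than $\gamma/4$. Then:*

1. *Starting from the partition $\{V\}$, repeatedly divide a part along a cut of weight less than $\gamma/(4L)$ in the subgraph that it induces. This process stops with at most $L$ parts.*
2. *For every integer $t\ge1$, at most $e^{\Lambda t}$ sets satisfy $f(X)\le t\gamma$.*
3. $\sum_{X\subseteq V}\exp\big(-3\Lambda\max\{1,f(X)/\gamma\}\big)\le2e^{-\Lambda}$.

*Proof.* (1) After $L$ divisions there would be $L+1$ parts, with total weight less than $\gamma/4$ between them. Their unions would give $2^L-1\ge k$ cuts of weight less than $\gamma/4$.

(2) Connect the final parts by at most $L-1$ new edges of weight $\gamma/(4L)$. Every cut splits a part or contains a new edge, so the new graph has minimum cut at least $\gamma/(4L)$. A set with $f(X)\le t\gamma$ has new weight at most $t\gamma+\gamma/4\le 5tL\cdot\gamma/(4L)$. By cut counting, there are at most $2n^{10tL}+2\le e^{\Lambda t}$ such sets.

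(3) Group the sets by the integer part $t$ of $\max\{1,f(X)/\gamma\}$. By (2), the sum is at most $\sum_{t\ge1}e^{\Lambda(t+1)-3\Lambda t}\le2e^{-\Lambda}$. ∎

## 3 Overview and main ideas

The algorithm is built in five steps.

1. Guess the weight of the $k$-th cut within a factor of two. By binary partition, reduce the problem to $O(k)$ queries, each asking for the lightest way to enlarge a known set.
2. Build a sparse *skeleton* of $G$, and order the vertices so that every set with a small cut in the skeleton is a union of $\tilde O(1)$ intervals. The exact weight of such a set in $G$ then takes $\tilde O(1)$ time to compute.
3. Reduce a query to minimizing $c$ over cells of total size $\tilde O(n)$.
4. In each cell, build a *certificate*. This is a sparse system of implications that the optimum satisfies and whose solutions all have small cuts in the skeleton.
5. Repeatedly add implications, halving the range of weights among the solutions each time, until every solution is optimal.

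### 3.1 Extension queries

Let $\beta\in\{1,2,4,\dots,2^{2L}\}$. We call $\beta$ *admissible* if fewer than $k$ cuts of $G$ have weight less than $\beta/2$.

An *extension query* is a pair $(X_0,U)$ with $c(X_0)\le\beta$ and $U\subseteq V\setminus X_0$. Its *extensions* are the sets $X_0\cup Y$ with $\emptyset\ne Y\subseteq U$.

**Proposition 2.** *For any $k\ge1$ and $\beta$, there is a randomized data structure with preprocessing time $\tilde O(m)$ and query time $\tilde O(n)$. It answers each extension query with an extension and its weight, or with "none".*

*If $\beta$ is admissible, the preprocessing succeeds with probability at least $1-2^{-4L}$. After a successful preprocessing, every query that has an extension of weight at most $\beta$ is answered by a lightest extension with probability at least $1-2^{-4L}$.*

Each query uses fresh randomness, so queries may depend on earlier answers. We prove the proposition in Sections 4–7.

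### 3.2 Binary partition scheme

We use the standard ranking scheme based on second best solutions (Hamacher and Queyranne, 1985). Fix $r\in V$ and represent each cut by its side that avoids $r$. We maintain a partition of $[\emptyset,V\setminus\{r\}]$ into cells, each with a distinguished member called its *leader*.

**Algorithm 1:** `list_cuts`$(\beta)$

1. Build the data structure of Proposition 2 and call `open`$(\emptyset,V\setminus\{r\},\emptyset)$.
2. While the heap is nonempty and fewer than $k$ sets are recorded:
   - Extract a tuple $(A,B,X_0,X_1)$ with minimum $c(X_1)$, and record $X_1$.
   - Choose a vertex $v$ in exactly one of $X_0,X_1$. Call that set $X^+$ and the other one $X^-$.
   - Call `open`$(A\cup\{v\},B,X^+)$ and `open`$(A,B\setminus\{v\},X^-)$.

The call `open`$(A,B,X_0)$ creates the cell $[A,B]$ with leader $X_0$. It considers two candidates: the answer to $(X_0,B\setminus X_0)$, and the complement of the answer to $(V\setminus X_0,X_0\setminus A)$. If some candidate has weight at most $\beta$, it inserts $(A,B,X_0,X_1)$ in the heap, where $X_1$ is a lightest candidate.

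**Theorem 3.** *Problem 1 can be solved in $(m+kn)\log^{O(1)}(nkW)$ time, with error probability at most $(nk)^{-2}$.*

*Proof.* Run Algorithm 1 for $\beta=1,2,4,\dots,2^{2L}$, and output the first list that contains $k$ sets. Each run makes at most $4k+2$ queries, which gives the time bound.

Whatever the answers, the leaders are $\emptyset$ and the recorded sets, and they lie in different cells. So the recorded sets are distinct cuts of weight at most $\beta$. Let $\alpha$ be the weight of the $k$-th lightest cut. A run with $\beta<\alpha$ records fewer than $k$ sets.

The first $\beta\ge\alpha$ satisfies $\beta/2<\alpha$, so it is admissible. In this run, all guarantees of Proposition 2 hold except with probability $(4k+3)2^{-4L}\le(nk)^{-2}$. Assume that they hold. We show by induction that each leader minimizes $c$ on its cell. This is true for $\emptyset$.

Let $X_0$ be such a leader, and let $X\not\subseteq X_0$ lie in its cell. Since $c(X\cap X_0)\ge c(X_0)$, Eq. (1) gives $c(X\cup X_0)\le c(X)$. Hence some lightest non-leader of the cell is a proper subset or a proper superset of $X_0$. So `open` finds a lightest non-leader $X_1$ whenever its weight is at most $\beta$. After the cell is divided, $X_0$ and $X_1$ minimize $c$ on their respective halves, which completes the induction.

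Each iteration therefore records a lightest unrecorded cut. Since $\beta\ge\alpha$, the run records $k$ cuts. ∎

**Corollary 4.** *If $N$ cuts have weight at most $\tau$, then with probability at least $1-2/n^2$ Problem 2 is solved in $(m+Nn)\log^{O(1)}(n(N+1)W)$ time.*

*Proof.* Apply Theorem 3 with $k=1,2,4,\dots$, capped at $2^{n-1}-1$. Stop when a cut heavier than $\tau$ appears or all cuts have been listed. The last value of $k$ is at most $2N+1$. ∎

## 4 The skeleton and the vertex order

From now on $\beta$ is admissible. Put
$$\varepsilon=\frac1{500\Lambda},\qquad Q=\frac{9\Lambda}{\varepsilon^2},\qquad \eta=5\varepsilon Q=\frac{Q}{100\Lambda},\qquad b=9Q,$$
and let $\bar c=(Q/\beta)\,c$. Note that $Q$, $\eta$ and $b$ are $\tilde O(1)$.

**Lemma 5.** *In $\tilde O(m)$ time we can construct an unweighted multigraph $H$ on $V$ that is a union of $5Q$ forests. With probability at least $1-4e^{-\Lambda}$, its cut function $h$ satisfies, for all $X\subseteq V$,*
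$$c(X)\le\beta\ \Rightarrow\ h(X)\le2Q,\qquad\quad h(X)\le4Q\ \Rightarrow\ |h(X)-\bar c(X)|\le\eta. \tag{2}$$

*Proof.* Multiply each edge weight by $Q/\beta$ and round it independently up or down to an integer, preserving its expectation. Regard the results as edge multiplicities, and let $h_0$ be the cut function of this multigraph. By the Chernoff bound,
$$\Pr\big[|h_0(X)-\bar c(X)|>\varepsilon\max\{Q,\bar c(X)\}\big]\le2\exp\big(-3\Lambda\max\{1,\bar c(X)/Q\}\big).$$
Lemma 1 applies to $\bar c$ with $\gamma=Q$. So, with probability at least $1-4e^{-\Lambda}$, none of these events occurs.

Successively remove $5Q$ maximal spanning forests from the multigraph, and let $H$ be their union. With multiplicities stored as counters, this takes $\tilde O(m)$ time. The first implication follows from $h\le h_0$.

If an edge crossing $X$ is left out of $H$, then every forest crosses $X$. Thus $h(X)\le4Q$ implies $h(X)=h_0(X)$. This forces $\bar c(X)\le5Q$, so the error is at most $5\varepsilon Q=\eta$. ∎

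The preprocessing *succeeds* if (2) holds, and we assume this below. Note that $4e^{-\Lambda}\le2^{-4L}$. We record three consequences.

**Optimal sets are nearly optimal in $H$.** For all $X^*$ and $X$,
$$c(X^*)\le\min\{\beta,c(X)\}\ \Rightarrow\ h(X^*)\le h(X)+2\eta. \tag{3}$$
This is clear if $h(X)\ge h(X^*)$. Otherwise both values are at most $2Q$, and (2) applies to both sets.

**There are few light sets.** Call $X$ *light* if $h(X)\le4Q$. By (2), $h(X)<Q/4$ implies $c(X)<\beta/2$. So Lemma 1 applies to $h$ with $\gamma=Q$, and there are at most $e^{4\Lambda}$ light sets.

We compute the partition of Lemma 1(1) for $H$ with $O(L)$ minimum cut computations. Every induced subgraph of $H$ has a vertex of degree less than $10Q$, so each computation takes $\tilde O(n)$ time by the algorithm of Gabow (1995). Let $R$ contain one vertex from each part, so $|R|\le L$. A nonempty set avoiding $R$ splits a part. Hence
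$$\emptyset\ne Y\subseteq V\setminus R\ \Rightarrow\ h(Y)\ge Q/(4L). \tag{4}$$

**Light sets have short descriptions.** A maximal spanning forest of $H$ has at most $L$ trees. Order $V$ by concatenating their preorders. A *break* of $X$ is a pair of consecutive vertices that $X$ splits. A depth-first traversal uses each forest edge twice, so $X$ has at most $2h(X)+L$ breaks. In particular, a light set has at most $b$ breaks.

We call a set *short* if it has $\tilde O(1)$ breaks, and store it as a list of intervals. Boolean operations on short sets take $\tilde O(1)$ time.

Finally, store each edge $xy$ of $G$ as weighted points $(x,y)$ and $(y,x)$ in a two-dimensional range tree. This takes $\tilde O(m)$ time. For disjoint short sets $A$ and $B$, the value $w(A,B)$ is a sum over $\tilde O(1)$ rectangles, so it is computed exactly in $\tilde O(1)$ time. Queries access $G$ only through these range sums.

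## 5 Introducing the certificate

Fix a query $(X_0,U)$. By (2), $X_0$ is light. We compute its incidence vector and its interval list once.

A *piece* is a pair $(u,P)$ with $u\in P\subseteq U$. Its cell is $[X_0\cup\{u\},X_0\cup P]$, which contains only extensions. Its *volume* is $\operatorname{vol}(P)=\sum_{v\in P}(1+\deg_Hv)$.

A *rule* for the piece is a condition of one of the forms
$$x\in X,\qquad x\notin X,\qquad y\in X\Rightarrow x\in X\qquad(x,y\in P).$$
The *members* of a set $C$ of rules are the sets in the cell that obey all the rules. They are closed under union and intersection. We call $C$ a *certificate* if it has a member and all its members are light. Its *spread* is the largest difference between the values of $c$ on two members.

We use three operations, which are implemented in Sections 6 and 7.

**Lemma 6** (`cover`). *In $\tilde O(n)$ time we can compute pieces of total volume $\tilde O(n)$ such that every lightest extension, if its weight is at most $\beta$, lies in the cell of one of them.*

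**Lemma 7** (`init`). *Let $X^*$ minimize $c$ on the cell of $(u,P)$, with $c(X^*)\le\beta$. In $\tilde O(\operatorname{vol}(P))$ time we can compute $O(\operatorname{vol}(P))$ rules that, with probability at least $2/3$, form a certificate having $X^*$ as a member.*

**Lemma 8** (`refine`). *Let $C$ be a certificate of spread at most a given $\delta>0$, and let $X^*$ be a member of minimum weight. In $\tilde O(|P|+|C|)$ time we can add rules so that, with probability at least $1-1/(12L)$, the set $X^*$ remains a member and the spread becomes at most $\delta/2$. The number of vertex pairs linked by an implication grows by $\tilde O(|P|)$.*

*Proof of Proposition 2.* The preprocessing is that of Section 4. A *trial* on a piece calls `init`, then calls `refine` for $\delta=2^{2L-1},\dots,2,1$, and returns the least member with its weight.

We keep one copy of each rule. So $|C|=\tilde O(\operatorname{vol}(P))$ throughout, and a trial takes $\tilde O(\operatorname{vol}(P))$ time. To answer a query, run $4L$ trials on each piece given by `cover` and return the lightest set found. Only this last set is expanded into an incidence vector.

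Any procedure that exceeds its stated time bound, or meets a set of rules with no member, is abandoned. Thus the time bounds always hold, even when $\beta$ is not admissible or the preprocessing has failed. Every returned set is an extension with its true weight.

Let $X^*$ be a lightest extension, with $c(X^*)\le\beta$, and take a piece whose cell contains it. With probability at least $2/3-2L/(12L)=1/2$, a trial on this piece ends with $X^*$ as a member and with spread at most $1/2$. Since weights are integers, all members then have weight $c(X^*)$. All $4L$ trials fail with probability at most $2^{-4L}$. ∎

**Corollary 9.** *Let $\lambda$ be the minimum cut weight of $G$. Suppose that the $k$-th lightest $st$-cut has weight at most $\rho\lambda$, for a given integer $\rho$. Then the $k$ lightest $st$-cuts can be listed in $(m+kn)(\rho\log(nW))^{O(1)}$ time, with error probability at most $n^{-2}$.*

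*Proof.* Build the data structure with parameter $n^{2\rho}+1$ in place of $k$. By cut counting, this parameter exceeds $k$ and every $\beta\le2\rho\lambda$ is admissible.

In each run, first perform $4L$ trials on the piece $(s,V\setminus\{t\})$ with $X_0=\emptyset$. If the best result has weight at most $\beta$, record it and make it the leader of the initial cell $[\{s\},V\setminus\{t\}]$. The rest is as in Theorem 3. ∎

## 6 Certificate construction

### 6.1 Operation `cover`

*Proof of Lemma 6.* Let $U_1$ consist of the vertices of $U$ that belong to $R$ or are adjacent to $X_0$ in $H$. Then $|U_1|\le L+2Q$. Output the piece $(u,U)$ for every $u\in U_1$.

Let $U_2=U\setminus U_1$, and suppose that it is nonempty. In $H$, contract $V\setminus U_2$ into a root and replace each edge by two opposite arcs. This digraph has $M\le10Qn$ arcs, and exactly $h(Y)$ of them enter each $Y\subseteq U_2$. Let $\mu$ be the minimum of $h(Y)$ over nonempty $Y\subseteq U_2$. By (4), $\mu\ge Q/(4L)\ge4\eta$.

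Compute $t=\lceil200Q\ln M\rceil$ spanning arborescences in succession. Each has minimum cost, where an arc used $\ell$ times so far costs $(5/4)^\ell$. Each computation takes $\tilde O(n)$ time (Tarjan, 1977).

Delete the root from each arborescence and decompose the remaining trees by centroids. That is, for a tree with vertex set $P$ and centroid $u$, output $(u,P)$, delete $u$ and recurse on the components. Each vertex lies in at most $L$ pieces per arborescence. The total volume is therefore $\tilde O(n)$.

Now let $X^*=X_0\cup Y^*$ be a lightest extension, of weight at most $\beta$. If $Y^*$ meets $U_1$, we are done. So assume $Y^*\subseteq U_2$.

No edge of $H$ joins $X_0$ to $U_2$, so $h(X_0\cup Y)=h(X_0)+h(Y)$ for all $Y\subseteq U_2$. Hence (2) and (3) give
$$\mu\le h(Y^*)\le2Q\qquad\text{and}\qquad h(Y^*)\le\mu+2\eta\le\tfrac32\mu.$$

By the branching theorem, each chosen arborescence costs at most a $1/\mu$ fraction of the total cost of all arcs. So the total cost grows by a factor of at most $1+1/(4\mu)$ per step. An arc used $\ell$ times in all therefore satisfies $(5/4)^\ell\le Me^{t/(4\mu)}$. As $\ln M\le t/(100\mu)$, we get $\ell<1.2\,t/\mu$.

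Altogether, the arborescences enter $Y^*$ fewer than $1.8\,t$ times. One of them enters it exactly once, so $Y^*$ induces a connected subtree of that arborescence. Let $(u,P)$ be the first piece of its decomposition with $u\in Y^*$. By connectivity, $Y^*\subseteq P$. ∎

### 6.2 Operation `init`

*Proof of Lemma 7.* Compute an integral maximum flow in $H$ from $X_0\cup\{u\}$ to $V\setminus(X_0\cup P)$, with these two sets contracted. Edges with no endpoint in $P$ need not be listed: each either joins the two sets and is saturated, or crosses no set of the cell.

The flow value $F$ is the minimum of $h$ on the cell, so $F\le h(X^*)\le2Q$. Augmenting paths therefore find the flow in $\tilde O(\operatorname{vol}(P))$ time.

Associate a condition with each edge $xy$ of $H$ incident to $P$:

- if it carries no flow, the condition is $x\in X\Leftrightarrow y\in X$;
- if it carries flow from $x$ to $y$, the condition is $y\in X\Rightarrow x\in X$.

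Membership is fixed outside $P$, so each condition amounts to at most two rules. Impose each condition independently with probability $q=1/(8\eta)=12.5\Lambda/Q$.

For $X$ in the cell, let $\sigma(X)$ be the number of conditions that $X$ violates. These correspond to the crossing edges that do not carry flow out of $X$. The net flow out of $X$ is $F$, and at most $\sigma(X)$ units enter $X$. Hence
$$F+\sigma(X)\le h(X)\le F+2\sigma(X).$$

By (3), $\sigma(X^*)\le2\eta$. So $X^*$ is excluded with probability at most $1/4$.

If $X$ is not light, then $h(X)>2F$ and so $\sigma(X)\ge h(X)/4$. Such a set survives with probability at most $e^{-qh(X)/4}\le e^{-3\Lambda h(X)/Q}$. By Lemma 1(3), some non-light set survives with probability at most $2e^{-\Lambda}$. Finally, $1/4+2e^{-\Lambda}<1/3$. ∎

## 7 Certificate maintenance

This section proves Lemma 8. The skeleton is too coarse for this purpose, since $\delta$ may be far smaller than $\beta$. We therefore build a new sparse network that approximates $c$ on the current members, with error much smaller than $\delta$.

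Let $X_{\min}$ and $X_{\max}$ be the least and greatest members, and put $Z=X_{\max}\setminus X_{\min}$. If $Z=\emptyset$, there is nothing to do.

For $x,y\in Z$, write $x\preceq y$ if every member containing $y$ contains $x$. Equivalently, a chain of implications inside $Z$ leads from $y$ to $x$. The members are the sets $X_{\min}\cup Y$ with $Y\subseteq Z$ downward closed. We call the equivalence classes of $\preceq$ *blocks*. Graph searches and a strong component computation find $X_{\min}$, $X_{\max}$ and the blocks in $\tilde O(|P|+|C|)$ time.

Let ${\downarrow}y$ be the least member containing $y$. We compute these sets block by block, in topological order. For the block of $y$, take the union of $X_{\min}$ with the sets ${\downarrow}x$ for all implications leading from this block to a vertex $x$ in another block, and then add the block itself. Every partial union is a member, and so has at most $b$ breaks. The time is again $\tilde O(|P|+|C|)$.

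### 7.1 Decomposition into tiles

List $Z$ in the vertex order. For $0\le i\le\lceil\log_2|Z|\rceil$, divide this list into consecutive *segments of level $i$*. Each has $2^i$ vertices, except possibly the last. The segments form a binary tree with at most $L$ levels.

A segment is the intersection of $Z$ with an interval, so it is short. Since a member has at most $b$ breaks, it splits at most $b$ segments of each level.

An ordered pair $(I,J)$ of segments of the same level is *full* if $x\preceq y$ for all $(x,y)\in I\times J$. It is *void* if this holds for no such $(x,y)$, and *mixed* otherwise. Compute bottom-up the members
$$J^\cap=\bigcap_{y\in J}{\downarrow}y,\qquad J^\cup=\bigcup_{y\in J}{\downarrow}y.$$
The pair is full exactly when $I\subseteq J^\cap$, and void exactly when $I\cap J^\cup=\emptyset$. So its type is found in $\tilde O(1)$ time.

**Lemma 10.** *A level with $p$ segments has at most $3bp$ mixed pairs.*

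*Proof.* Let $(I,J)$ be mixed, and let $x$ be the first vertex of $I$.

Suppose that $x\preceq y$ holds for some but not all $y\in J$. Then $J$ is split by the greatest member avoiding $x$. For each $I$, at most $b$ segments $J$ have this property.

If $x\preceq y$ holds for all $y\in J$, then $J^\cap$ splits $I$. If it holds for none, then $J^\cup$ splits $I$. For each $J$, these two cases account for at most $2b$ segments $I$. ∎

We now process unordered pairs of segments, starting from $\{Z,Z\}$. A pair $\{I,J\}$ is *expanded* if $I=J$, or if $(I,J)$ or $(J,I)$ is mixed. Expanding replaces it by all unordered pairs formed by a child of $I$ and a child of $J$. At level $0$ no pair is mixed, and $\{I,I\}$ is simply discarded.

A pair that is reached but not expanded is a *tile*. Any two distinct vertices of $Z$ lie on opposite sides of exactly one tile. By Lemma 10, the process takes $\tilde O(|Z|)$ time, and
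$$\sum_{\text{tiles }\{I,J\}}(|I|+|J|)=O(bL|Z|). \tag{5}$$

We orient each tile as follows.

- A tile is *rigid* if one of its two orders is full. We orient it as a full pair $(I,J)$.
- Otherwise both orders are void, and the tile is *loose*. We orient it as $(I,J)$ so that $x_0\preceq y_0$ for some $x_0$ in the parent of $I$ and some $y_0$ in the parent of $J$. This is possible because the parent pair was expanded; if the parents coincide, take $x_0=y_0$.

An edge $xy$ of $G$ is *loose* if $x\in I$ and $y\in J$ for a loose tile $(I,J)$. A set $X$ *inverts* this edge if $y\in X$ and $x\notin X$. Let $\operatorname{inv}(X)$ be the total weight of the loose edges that $X$ inverts. For a function $a$ on vertices, $a(Y)$ denotes its sum over $Y$.

**Lemma 11.** *In $\tilde O(|Z|)$ time we can compute $a:Z\to\mathbb Z$ such that every member $X$ satisfies*
$$c(X)=c(X_{\min})+a(X\cap Z)+2\operatorname{inv}(X)\qquad\text{and}\qquad\operatorname{inv}(X)\le2bL\delta.$$
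*Moreover, the loose edges have total weight at most $|Z|L\delta$.*

*Proof.* Let $\chi$ be the incidence vector of $X$. For an edge $xy$ with $x\in I$ and $y\in J$, where $(I,J)$ is a tile,
$$|\chi_x-\chi_y|=\chi_x-\chi_y+2\chi_y(1-\chi_x).$$
On a rigid tile, the last term vanishes for all members. The identity therefore holds with
$$a(v)=w(v,V\setminus X_{\max})-w(v,X_{\min})+\sum_{(I,J):\,v\in I}w(v,J)-\sum_{(I,J):\,v\in J}w(v,I).$$
Each term is a range sum, and (5) bounds the number of terms.

For a segment $I$, let $I^\perp$ be the set of vertices of $Z$ incomparable with every vertex of $I$. Consider the members $A=I^\cup$ and $B=X_{\min}\cup\bigcup_{y\in I^\perp}{\downarrow}y$. We have $I\subseteq A\setminus B$ and $I^\perp\subseteq B\setminus A$. The sets $A\cap B$ and $A\cup B$ are members too, so (1) and the bound on the spread give
$$w(I,I^\perp)\le\delta.$$
Thus all the loose tiles having a given segment as one side have total weight at most $\delta$. There are at most $|Z|L$ segments, which proves the last claim.

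Finally, suppose that $X$ inverts an edge $xy$ of a loose tile $(I,J)$, oriented by $x_0\preceq y_0$. If $x_0\in X$, then $X$ splits the parent of $I$, because $x\notin X$. Otherwise $y_0\notin X$, and $X$ splits the parent of $J$, because $y\in X$.

In both cases, a side of the tile is a child of a segment split by $X$. There are at most $2bL$ such children, and each accounts for weight at most $\delta$. ∎

### 7.2 A sparse network for the members

Put
$$K=10^9\Lambda^3L^3b,\qquad\theta=\delta/K,\qquad\xi=\frac K{1000\Lambda L}.$$
We construct a network whose nodes are the blocks.

- *Node values.* Let $z_1,z_2,\dots$ be the list $Z$, and let $S_i=a(z_1)+\dots+a(z_i)$, with $S_0=0$. Put $\tilde a(z_i)=\lfloor S_i/\theta\rfloor-\lfloor S_{i-1}/\theta\rfloor$. The value of a block is the sum of $\tilde a$ over it.
- *Infinite arcs.* Each implication $y\in X\Rightarrow x\in X$ between different blocks gives an arc of infinite capacity from the block of $y$ to the block of $x$.
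- *Unit arcs.* Let $w_0$ be the total weight of the loose edges, and make $t=\lceil2w_0/\theta\rceil$ independent draws. A draw selects the loose edge $e$ with probability $2w(e)/(t\theta)$, and selects nothing with the remaining probability. A selected edge $xy$, with $x\in I$ and $y\in J$, gives an arc of capacity one from the block of $y$ to the block of $x$.

By Lemma 11, $t=\tilde O(|Z|)$. To draw an edge in proportion to its weight, first choose a tile by weight. Then find $x$, and then $y$, by binary search with range sums. Each draw takes $\tilde O(1)$ time.

For a union $Y$ of blocks, let $g(Y)$ be $\tilde a(Y)$ plus the capacity of the arcs leaving $Y$. Then $g(Y)$ is finite exactly when $X_{\min}\cup Y$ is a member.

**Lemma 12.** *With probability at least $1-2e^{-\Lambda}$, every member $X$ satisfies*
$$\Big|\,g(X\cap Z)-\frac{c(X)-c(X_{\min})}\theta\,\Big|\le\xi. \tag{6}$$

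*Proof.* The set $X\cap Z$ consists of at most $b$ runs of the list $Z$. On each run the sum of $\tilde a$ telescopes, with rounding error less than one. So $|\tilde a(X\cap Z)-a(X\cap Z)/\theta|\le b\le\xi/2$.

The number of unit arcs leaving $X\cap Z$ is binomial, with mean $2\operatorname{inv}(X)/\theta\le4bLK$. It deviates from its mean by more than $\xi/2$ with probability at most
$$2\exp\Big(-\frac{\xi^2}{48bLK}\Big)\le2e^{-5\Lambda}.$$
There are at most $e^{4\Lambda}$ members, since they are light. A union bound and Lemma 11 complete the proof. ∎

When (6) holds, any two finite values of $g$ differ by at most $K+2\xi\le2K$.

### 7.3 Computing the residual rules

A maximum flow in this network may have large value. However, the small range of $g$ lets us compute it by divide and conquer, with few augmentations in each subproblem.

**Lemma 13.** *Suppose that the network has $s$ nodes and arcs, and that any two finite values of $g$ differ by at most $D\ge1$. In $\tilde O(Ds)$ time we can compute a list of rules on the nodes, possibly with repetitions, such that every $Y$ with finite $g(Y)$ violates exactly $g(Y)-\min g$ of them. Each implication in the list links the two ends of an arc.*

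*Proof.* Let $\varphi$ assign to each arc an integer between zero and its capacity. Put $e(v)=\tilde a(v)+\varphi^{\rm out}(v)-\varphi^{\rm in}(v)$, and let $\operatorname{res}(Y)$ be the residual capacity leaving $Y$. Then
$$g(Y)=e(Y)+\operatorname{res}(Y). \tag{7}$$
The *deficit* of a set of nodes is the sum of $\max\{0,-e(v)\}$ over it.

Order the nodes so that all infinite arcs point backward. Initially, saturate the forward arcs and leave the backward arcs empty. All residual arcs then point backward.

Process the dyadic ranges of this order by increasing level. For a range $\Gamma$, repeatedly send one unit along a residual path inside $\Gamma$ from a node with $e<0$ to a node with $e>0$, until no such path exists. Each augmentation lowers the deficit of $\Gamma$ by one.

We claim that the deficit of $\Gamma$ is at most $D$ when its processing ends. Let $Y$ be the set of nodes reachable, by residual paths inside $\Gamma$, from the nodes of $\Gamma$ with $e<0$. It contains no node with $e>0$, so the deficit of $\Gamma$ equals $-e(Y)$.

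Let $A$ be the set of nodes preceding $\Gamma$. Every range processed so far is contained in $\Gamma$ or disjoint from it. So the arcs that cross either end of $\Gamma$ are still in their initial state. Hence $\operatorname{res}(A)=\operatorname{res}(A\cup Y)=0$. By (7), both sets have finite values, and
$$-e(Y)=g(A)-g(A\cup Y)\le D.$$
This proves the claim.

Consequently, every range with more than one node starts with deficit at most $2D$, and needs at most $2D+1$ graph searches. Each level takes $\tilde O(Ds)$ time. Every arc ends with flow $\tilde O(D)$.

At the end, let $\Delta\le D$ be the total deficit. By (7),
$$g(Y)+\Delta=\sum_{v\in Y}\max\{0,e(v)\}+\sum_{v\notin Y}\max\{0,-e(v)\}+\operatorname{res}(Y).$$
The right side is nonnegative, and it vanishes on the set reachable from the nodes with $e<0$. So $\min g=-\Delta$. The required list consists of:

- $e(v)$ copies of "$v\notin Y$" for each node with $e(v)>0$;
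- $-e(v)$ copies of "$v\in Y$" for each node with $e(v)<0$;
- one copy of "$y\in Y\Rightarrow x\in Y$" per unit of capacity of each finite residual arc $y\to x$.

The sum of all $e(v)$ equals $g(Z)-g(\emptyset)\le D$, so the positive values sum to at most $2D$. The list therefore has length $\tilde O(Ds)$. ∎

### 7.4 Operation `refine`

*Proof of Lemma 8.* Build the network and apply Lemma 13 with $D=2K$. Add each rule of the list to $C$ independently with probability $q=20\Lambda/K$.

A rule on one block is imposed on any one of its vertices. An implication is imposed on the two vertices that gave rise to its arc. Thus only the $\tilde O(|Z|)$ unit arcs can link new pairs of vertices. The total time is $\tilde O(|P|+|C|)$.

Assume that (6) holds. Since $X^*$ has minimum weight among the members, $g(X^*\cap Z)-\min g\le2\xi$. So $X^*$ is excluded with probability at most $2\xi q=1/(25L)$.

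Now let $X$ be a member with $c(X)>c(X^*)+\delta/2$. By (6), it violates at least $K/2-2\xi\ge K/4$ rules of the list. It survives with probability at most $e^{-qK/4}=e^{-5\Lambda}$. As there are at most $e^{4\Lambda}$ members, some such $X$ survives with probability at most $e^{-\Lambda}$.

The total failure probability is at most $1/(25L)+3e^{-\Lambda}\le1/(12L)$. Otherwise $X^*$ remains a member, and all members have weights in $[c(X^*),c(X^*)+\delta/2]$. ∎

This completes the proofs of Proposition 2 and Theorem 3.

## 8 Discussion and conclusions

The $k$ lightest cuts of an undirected graph can be listed in time near-linear in the size of the input and the output. The edges of $G$ are read only during preprocessing. Afterwards, each cut is found exactly with $\tilde O(n)$ range sums and computations on sparse networks. For polynomially bounded weights, the total time is $(m+kn)^{1+o(1)}$ for every $k$.

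The algorithm is Monte Carlo, and the exponent of the logarithm is large. Because the logarithm involves $k$, the earlier delay bounds remain better when $k$ is exponential in $n$. We do not know whether the result can be made deterministic, or independent of $W$.

The main question left open is whether the same bound holds for arbitrary $st$-cuts and for directed graphs. Our argument rests on Lemma 1: if few cuts lie below a given weight, then the number within any constant factor of that weight is at most $e^{O(L^2)}$. This fails for $st$-cuts, where exponentially many cuts can lie just above a unique minimum.

## References

- Baswana, S., Bhanja, K., and Roy, A. (2025). Faster algorithm for second (s,t)-mincut and breaking quadratic barrier for dual edge sensitivity for (s,t)-mincut. arXiv:2507.01366.
- Beideman, C., Chandrasekaran, K., and Wang, W. (2023). Approximate minimum cuts and their enumeration. *SOSA*. arXiv:2211.16747.
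- Cen, R., Li, J., Nanongkai, D., Panigrahi, D., Quanrud, K., and Saranurak, T. (2021). Minimum cuts in directed graphs via partial sparsification. *FOCS*.
- Edmonds, J. (1973). Edge-disjoint branchings. In *Combinatorial Algorithms*. Algorithmics Press.
- Fleischmann, H., Li, J., Saranurak, T., and Wang, B. (2026). Directed global minimum cut in almost-linear time. arXiv:2610.10898.
- Gabow, H. N. (1995). A matroid approach to finding edge connectivity and packing arborescences. *J. Comput. Syst. Sci.*, 50.
- Gawrychowski, P., Mozes, S., and Weimann, O. (2021). A note on a recent algorithm for minimum cut. *SOSA*.
- Hamacher, H. W., Picard, J.-C., and Queyranne, M. (1984). On finding the K best cuts in a network. *Oper. Res. Lett.*, 2.
- Hamacher, H. W. and Queyranne, M. (1985). K best solutions to combinatorial optimization problems. *Ann. Oper. Res.*, 4.
- Karger, D. R. (1999). Random sampling in cut, flow, and network design problems. *Math. Oper. Res.*, 24.
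- Karger, D. R. (2000). Minimum cuts in near-linear time. *J. ACM*, 47.
- Karger, D. R. and Levine, M. S. (2015). Fast augmenting paths by random sampling from residual graphs. *SIAM J. Comput.*, 44.
- Karger, D. R. and Panigrahi, D. (2009). A near-linear time algorithm for constructing a cactus representation of minimum cuts. *SODA*.
- Karger, D. R. and Stein, C. (1996). A new approach to the minimum cut problem. *J. ACM*, 43.
- Lawler, E. L. (1972). A procedure for computing the K best solutions to discrete optimization problems and its application to the shortest path problem. *Management Sci.*, 18.
- Mukhopadhyay, S. and Nanongkai, D. (2020). Weighted min-cut: sequential, cut-query, and streaming algorithms. *STOC*.
- Nagamochi, H. and Ibaraki, T. (1992). A linear-time algorithm for finding a sparse k-connected spanning subgraph of a k-connected graph. *Algorithmica*, 7.
- Nagamochi, H., Nishimura, K., and Ibaraki, T. (1997). Computing all small cuts in an undirected network. *SIAM J. Discrete Math.*, 10.
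- Picard, J.-C. and Queyranne, M. (1980). On the structure of all minimum cuts in a network and applications. *Math. Programming Study*, 13.
- Tarjan, R. E. (1977). Finding optimum branchings. *Networks*, 7.
- Vazirani, V. V. and Yannakakis, M. (1992). Suboptimal cuts: their enumeration, weight and number. *ICALP*.
- Yeh, L.-P., Wang, B.-F., and Su, H.-H. (2010). Efficient algorithms for the problems of enumerating cuts by non-decreasing weights. *Algorithmica*, 56.
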